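\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bPhi}{\bm{\Phi}}
\newcommand{\bX}{\mathbf{X}^\star}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\tY}{\tilde{\mathbf{Y}}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\hz}{\hat{\mathbf{z}}}
\newcommand{\tz}{\tilde{\mathbf{z}}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
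\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The replica formula for phase retrieval:\\ A short proof, one measurement at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Maillard, Loureiro, Krzakala and Zdeborov\'a on the free entropy and the minimum mean-squared error of real and complex generalized linear models. It covers both of their settings: a Gaussian prior with a Gaussian matrix multiplied by an arbitrary one, and an arbitrary prior with a Gaussian matrix. We follow the free entropy sample by sample, as measurements are added and as a Gaussian observation of the signal is made stronger. Both increments are governed by the same random overlap, which can therefore be eliminated without showing that it concentrates. What remains is an inequality for a random walk on the half-line. The argument uses no Gaussian integration by parts, no variance bound on the free entropy and no derivative of the channel.
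\end{abstract}

\section{Introduction}

Suppose that a signal $\bX\in\bbK^n$, with $\bbK\in\{\bbR,\mathbb C\}$, is observed through $m$ independent uses of a channel:
\begin{align}\label{eq:model}
Y_\mu\sim P_\out(\cdot\,|\,S_\mu),\qquad S_\mu\equiv\frac1{\sqrt n}\sum_{i=1}^n\Phi_{\mu i}X_i^\star,\qquad \mu=1,\dots,m,
\end{align}
where $\bPhi$ is a known random matrix. \emph{Phase retrieval} is the case in which the channel sees only $|S_\mu|$. When $m/n\to\alpha>0$, the replica method predicts the free entropy and the optimal error of this model \cite{TK22,MLKZ20}. Theorem~2.2 of \cite{MLKZ20} confirms the prediction for two families of priors and matrices. Its proof is long and draws on technical estimates from three other papers. This raises three questions:
\begin{enumerate}[label=\roman*),nosep]
\item Must one show that the overlap concentrates on a \emph{deterministic} value?
\item Must one \emph{differentiate} the channel?
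\item Does the \emph{complex} case need a separate argument?
\end{enumerate}
We reprove the theorem in a way that answers all three in the negative.

\paragraph{Main contributions and related work ---}
For real Gaussian matrices the formula was proved in \cite{BKM+19} by adaptive interpolation \cite{BM19}. The proof in \cite{MLKZ20} extends that one, using the matrix overlaps of \cite{AMB+18,Bar21}. Chen and Xia \cite{CX21} gave a second proof in the real case, for bounded signals, by Mourrat's Hamilton--Jacobi method \cite{Mou19}. Table~\ref{table} lists what these proofs require.

Closest in spirit to ours is the work of Reeves and Pfister \cite{RP16} on the linear Gaussian channel. They add one measurement at a time and evaluate its effect by a conditional central limit theorem \cite{DF84,Ree17}, and we do the same. Trading measurements for a Gaussian field also appears in recent work on perceptrons outside the Bayes-optimal setting \cite{CCGM26}; see \cite{CM26} for an account of that subject. Our contributions are the following:
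\begin{itemize}[leftmargin=*,nosep]
\item We bound the free entropy from above by combining two \emph{samplewise} relations, in which the overlap stays random. This replaces the concentration estimates of the earlier proofs.
\item We replace the adaptive differential equation by a random walk. The bound on its density, which takes over the role of the Jacobian estimate, is a binomial tail bound.
\item We work with finitely many output symbols, and reach general channels by quantization.
\end{itemize}
Several ingredients are borrowed. The bound on the posterior covariance is Eldan's \cite{Eld20}, in the form given by El Alaoui and Montanari \cite{EM22}. The comparison of two likelihood ratios is Barron's \cite{Bar85}, and samplewise relations between information and estimation are studied in \cite{VW12}. The random walk is a Markov chain approximation in the sense of stochastic control \cite{KD01}. The lower bound is the usual interpolation along a straight line.

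\begin{table}[t]
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
Ingredient & \cite{BKM+19,MLKZ20} & \cite{CX21} & This paper\\
\hline
Gaussian integration by parts & yes & yes & no\\
Variance bound on the free entropy & yes & yes & no\\
Overlap close to a deterministic value & yes & yes & no\\
Identification of the limit & ODE and Jacobian & uniqueness for a PDE & random walk\\
Complex case & matrix perturbation & not treated & same proof\\
\hline
\end{tabular}
\caption{What each proof of the replica formula requires.}\label{table}
\end{table}

Our notation is as follows. We set $\beta=1$ if $\bbK=\bbR$ and $\beta=2$ if $\bbK=\mathbb C$, and identify $\bbK^p$ with $\bbR^{\beta p}$, with scalar product $\mathbf x\cdot\mathbf y=\mathrm{Re}\,\mathbf x^\dagger\mathbf y$. The law $\cN_\beta(0,v)$ is the centered Gaussian on $\bbK$ with $\EE|x|^2=v$, circular if $\beta=2$. We write $I$ for mutual information, $H$ for discrete or differential entropy, and $\langle f(\lambda)\rangle_\nu=\int f\,\dd\nu$.

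\paragraph{Some consequences of the proof ---}
\begin{itemize}[leftmargin=*,nosep]
\item The central statement, Lemma~\ref{lem:core}, does not need a product prior. It needs only laws of large numbers for the norm of the signal and for its free entropy in a Gaussian channel.
\item The channel need not be smooth or bounded. For Gaussian $\bPhi$, noisy phase retrieval $Y_\mu=|S_\mu|^2+\sqrt\Delta\,N_\mu$ is covered directly for every $\Delta>0$.
\item The random matrix identity needed to recover the formula of \cite{MLKZ20} is itself a special case of what we prove, so no $R$-transform is used.
\end{itemize}

\section{Free entropy and error of the Bayes-optimal estimator}

The entries of $\bX$ are i.i.d.\ with law $P_0$ and $\rho\equiv\EE|X_1^\star|^2\in(0,\infty)$. The sensing matrix is $\bPhi=\bW\bB/\sqrt p$, where $\bW\in\bbK^{m\times p}$ has i.i.d.\ $\cN_\beta(0,1)$ entries, $\bB\in\bbK^{p\times n}$, and $p/n\to\delta>0$. The signal, $\bW$, $\bB$ and all noises are independent. The two settings of \cite{MLKZ20} are:
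\begin{enumerate}[label=(\alph*),nosep]
\item $P_0=\cN_\beta(0,\rho)$. Almost surely, the spectral distribution of $\bB^\dagger\bB/n$ converges weakly to a compactly supported measure $\nu_B$, not concentrated at $0$, and its largest eigenvalue has a finite limit.
\item $P_0$ is arbitrary and $\bPhi=\bW$. Thus $p=n$, $\bB=\sqrt n\,\mathbf 1$, $\delta=1$, and $\nu_B$ is the unit mass at $1$.
\end{enumerate}
Let $\nu$ be the limiting spectral distribution of $\bPhi^\dagger\bPhi/n$, and set (see Section~\ref{sec:tools})
\[
Q\equiv\frac{\rho\langle\lambda\rangle_\nu}\alpha=\frac\rho\delta\int x\,\nu_B(\dd x)>0 .
\]
The partition function is $\cZ_n\equiv\int P_0^{\otimes n}(\dd\mathbf x)\prod_\mu P_\out(Y_\mu|(\bPhi\mathbf x)_\mu/\sqrt n)$. As in \cite{MLKZ20}, the statement on the error involves a side channel $\tY=\sqrt\Lambda\,\bX+\mathbf N$, with i.i.d.\ $\cN_\beta(0,1)$ noise.

\paragraph{The replica-symmetric potential ---}
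Let $(\omega_q)_{q\le Q}$ be a Brownian motion in $\bbK$ with $\omega_q\sim\cN_\beta(0,q)$. Let $S\equiv\omega_Q$ and $Y\sim P_\out(\cdot|S)$. Define
\[
\Psi_\out(q)\equiv-H(Y|\omega_q),\qquad \Psi_0(t)\equiv\tfrac\beta2\rho t-I(X_1^\star;\sqrt t\,X_1^\star+N_1).
\]
These are the terms $\EE\,\cZ_\out\ln\cZ_\out$ and $\EE\,\cZ_0\ln\cZ_0$ of \cite{MLKZ20}. The potential is
\[
f_\Lambda(q_x,q_z)\equiv I_0(q_x,\Lambda)+\alpha I_\out(q_z)+I_{\rm int}(q_x,q_z),
\]
where
\begin{align*}
I_0(q_x,\Lambda)&\equiv\inf_{\hat q_x\ge0}\Big[-\tfrac\beta2\hat q_xq_x+\Psi_0(\hat q_x+\Lambda)\Big],\\
I_\out(q_z)&\equiv\inf_{\hat q_z\ge0}\Big[\tfrac\beta2\hat q_z(Q-q_z)-\tfrac\beta2\ln(Q^{-1}+\hat q_z)+\Psi_\out\Big(\frac{Q^2\hat q_z}{1+Q\hat q_z}\Big)\Big],\\
I_{\rm int}(q_x,q_z)&\equiv\tfrac\beta2\inf_{\gamma_x,\gamma_z\ge0}\Big[(\rho-q_x)\gamma_x+\alpha(Q-q_z)\gamma_z-\langle\ln(\rho^{-1}+\gamma_x+\lambda\gamma_z)\rangle_\nu\Big]\\
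&\qquad-\tfrac\beta2\Big[\ln(\rho-q_x)+\frac{q_x}\rho+\alpha\ln(Q-q_z)+\frac{\alpha q_z}Q\Big].
\end{align*}
For $\Lambda=0$ this is the potential of \cite[Conjecture~2.1]{MLKZ20}. For $\Lambda>0$ it is that of \cite[Appendix~D.5]{MLKZ20}, up to a term depending only on $\Lambda$. We maximize over $q_x\in[0,\rho)$ and $q_z\in[0,Q)$, where the logarithms are finite. A value of $q_x$ is \emph{optimal} if it is the limit of $q_x$ along a maximizing sequence. Our assumption on the channel is:
\begin{enumerate}[label=(H),nosep]
\item $P_\out(\cdot|s)$ is a probability density on $\bbR$, the variable $Y_1$ is uniformly integrable in $n$, and $\EE\ln P_\out(Y_1|S_1)\to\Psi_\out(Q)$, which is finite.
\end{enumerate}

\begin{theorem}\label{thm:main}
Assume {\rm(H)}, and either {\rm(a)} or {\rm(b)}, with $\beta\in\{1,2\}$.
\begin{enumerate}[label={\rm(\roman*)},nosep]
\item The free entropy converges:
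\[
\lim_{n\to\infty}\frac1n\EE\ln\cZ_n=\sup_{q_x,q_z}f_0(q_x,q_z).
\]
\item Let $q_x^\star$ be the largest optimal value for $f_\Lambda$. For every $\Lambda>0$ at which the optimal value is unique, and in any case for all but countably many $\Lambda>0$,
\[
\lim_{n\to\infty}\frac1n\EE\big\|\bX-\EE[\bX|\bY,\tY,\bPhi]\big\|^2=\rho-q_x^\star .
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:H}
In \cite{MLKZ20}, $Y_\mu=\varphi_\out(S_\mu,A_\mu)$ with $\varphi_\out$ bounded together with two derivatives. Boundedness gives uniform integrability, and we do not use the derivatives. The rest of {\rm(H)} belongs to the setting of that paper: $P_\out$ is taken to be a density, the limit is its eq.~(5), and its proof uses that $\Psi_\out(Q)$ is finite.

The limit must be read as an assumption, since it does not follow from smoothness and the formula can fail without it. In the real case of {\rm(b)}, take $\EE|X_1^\star|^4=\infty$ and $Y_\mu=e^{-S_\mu^4}U_\mu$, with $U_\mu$ uniform on $[0,1]$ (a smooth bounded function of a Gaussian $A_\mu$). Then $\Psi_\out(Q)=3\rho^2$, and $\sup f_0$ is finite by Proposition~\ref{prop:equiv}. But comparison with the density $1/(2\sqrt y)$ gives $H(Y_1)\le\ln2+\frac12\EE\ln Y_1=-\infty$, so $\EE\ln\cZ_n\ge-mH(Y_1)=+\infty$ for all $n$.
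\end{remark}

We make no claim about general rotationally invariant matrices. Nor do we treat the exactly noiseless channel, which has no density and is the subject of a separate remark in \cite{MLKZ20}.

\section{Outline of the argument}

This section is informal; the proof is in the supplementary material. Let $F_k(r)$ be the random free entropy given $k$ measurements and a Gaussian observation of $\bZ=\bB\bX/\sqrt n$ at signal-to-noise ratio $r$. Let $q_k(r)$ be the normalized squared norm of the posterior mean of $\bZ$. For most $r$, two posterior samples have overlap close to $q_k(r)$. From this we derive
\[
F_{k+1}(r)-F_k(r)\approx\tfrac1p\Psi_\out(q_k(r))+\text{martingale increment},\qquad
F_k(r+\eps)-F_k(r)\gtrsim\tfrac\eps2\,q_k(r).
\]

\paragraph{Eliminating the overlap ---}
Write the convex function $\Psi_\out$ as its tangent $cq/2-\Psi^*(c)$ at $q_k(r)$, and insert the second relation into the first. Up to small terms,
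\[
F_{k+1}(r)\le\Big(1-\frac c{p\eps}\Big)F_k(r)+\frac c{p\eps}F_k(r+\eps)-\frac1p\Psi^*(c).
\]
The right side is an average over one step of a random walk. Running the walk from $k=m$ down to $k=0$ bounds $F_m(0)$ in terms of $F_0$, which is a sum of independent terms. Jensen's inequality then replaces the random slopes $c$ by their mean. This is the upper bound. A constant slope gives the matching lower bound.

\appendix
\newpage
\begin{center}\LARGE SUPPLEMENTARY MATERIAL\end{center}
\noindent
The heart of the proof is in Sections~\ref{sec:interp}--\ref{sec:bounds}. Section~\ref{sec:equiv} converts the resulting formula into the three-term potential. Section~\ref{sec:tech} lists the classical results we use, (T1)--(T4), and proves two elementary lemmas.

\section{Proof of Theorem~\ref{thm:main}}

We first compute the mutual information by a simpler formula. Define
\[
i_0(t)\equiv\tfrac2\beta I(X_1^\star;\sqrt t\,X_1^\star+N_1),\qquad h(u)\equiv\tfrac2\beta I(S;Y|\omega_{Q-u}),\qquad
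i_G(\Lambda,t)\equiv\int\ln(1+\rho\Lambda+\rho tx)\,\nu_B(\dd x).
\]
Let $i(\Lambda,t)\equiv i_G(\Lambda,t)$ in case (a) and $i(\Lambda,t)\equiv i_0(\Lambda+t)$ in case (b), and set
\begin{align}\label{eq:I}
\cI(\Lambda)\equiv\inf_{u\in[0,Q]}\sup_{t\ge0}\big[i(\Lambda,t)+\alpha h(u)-\delta tu\big].
\end{align}

\begin{proposition}\label{prop:MI}
Assume {\rm(a)} or {\rm(b)}. Let $P_\out$ be any Markov kernel from $\bbK$ to a Euclidean space such that
\begin{align}\label{eq:C}
\limsup_{n\to\infty}I(S_1;Y_1)\le I(S;Y)<\infty .
\end{align}
Then $\frac2{\beta n}I(\bX;\bY,\tY|\bPhi)\to\cI(\Lambda)$ for every $\Lambda\ge0$.
\end{proposition}

\begin{proposition}\label{prop:equiv}
Assume that $I(S;Y)$ and $\Psi_\out(Q)$ are finite. Define $\cP_\Lambda$ on $(0,\rho]$ by
\[
\sup_{q_z}f_\Lambda(\rho-v,q_z)=\alpha\Psi_\out(Q)+\tfrac\beta2\big[\rho\Lambda-\cP_\Lambda(v)\big].
\]
Then $\cP_\Lambda(v)\le\cP_0(v)+\Lambda v$, with equality if $v\le i_0'(\Lambda)$, and
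\[
\inf_v\cP_\Lambda(v)=\inf_v\big[\cP_0(v)+\Lambda v\big]=\cI(\Lambda).
\]
\end{proposition}

We prove Proposition~\ref{prop:MI} in Sections~\ref{sec:interp}--\ref{sec:general}, and Proposition~\ref{prop:equiv} in Section~\ref{sec:equiv}. The theorem is deduced in Section~\ref{sec:mmse}.

\subsection{The model with two parameters}\label{sec:interp}

In Sections~\ref{sec:interp}--\ref{sec:bounds} the output takes values in a finite set $\cY$, and $P_\out(y|s)$ is any measurable transition probability. By Lemma~\ref{lem:Psi}, $\Psi(q)\equiv-H(Y|\omega_q)$ is continuous, nondecreasing and convex on $[0,Q]$. Hence
\begin{align}\label{eq:fenchel}
\Psi(q)=\sup_{c\ge0}\big[cq/2-\Psi^*(c)\big],\qquad\text{where}\quad\Psi^*(c)\equiv\max_{q\in[0,Q]}\big[cq/2-\Psi(q)\big].
\end{align}

The signal is any square-integrable random vector $\bZ\in\bbK^p$, given together with side information $D$. The rows $\bw_\mu$ of $\bW$ are independent of $(\bZ,D)$, we observe $Y_\mu\sim P_\out(\cdot|\bw_\mu\bZ/\sqrt p)$, and $m/p\to a>0$. We also observe
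\[
\bm\xi_r\equiv r\bZ+\mathbf b_r,\qquad r\ge0,
\]
where $\mathbf b$ is an independent standard Brownian motion in $\bbR^{\beta p}$. Let $\cD_{k,r}$ be the $\sigma$-field generated by $D$, $(\bw_\mu,Y_\mu)_{\mu\le k}$ and $(\bm\xi_t)_{t\le r}$. The posterior of $\bZ$ given $\cD_{k,r}$ has normalization
\[
\cZ_{k,r}\equiv\int\mathbb P(\bZ\in\dd\bz\,|D)\;e^{\bm\xi_r\cdot\bz-r\|\bz\|^2/2}\prod_{\mu\le k}P_\out\big(Y_\mu\big|\bw_\mu\bz/\sqrt p\big),\qquad F_k(r)\equiv\frac1p\ln\cZ_{k,r}.
\]

\begin{lemma}\label{lem:core}
Assume that, as $p\to\infty$,
\begin{enumerate}[label={\rm(s\arabic*)},nosep]
\item $\theta_p\equiv\EE\big|\|\bZ\|^2/p-Q\big|\to0$;
\item for each $r\ge0$, $F_0(r)$ converges in $L^1$ to a constant $\psi(r)$.
\end{enumerate}
Then
\begin{align}\label{eq:core}
\lim_{p\to\infty}\EE F_m(0)=\sup_{c\ge0}\big[\psi(ac)-a\Psi^*(c)\big]=\sup_{q\in[0,Q]}\inf_{r\ge0}\big[\psi(r)+a\Psi(q)-rq/2\big].
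\end{align}
\end{lemma}

We take $p$ large enough that $\theta_p\le Q$. At given $(k,r)$, let $\langle\cdot\rangle$ be the average over independent posterior samples $\bz,\bz'$, and let $\hz\equiv\langle\bz\rangle$. Let $\tz$ be the projection of $\hz$ on the ball of radius $\sqrt{pQ}$, and define the \emph{overlap}
\[
q_k(r)\equiv\|\tz\|^2/p\in[0,Q].
\]
By Jensen's inequality,
\begin{align}\label{eq:proj}
\EE\big[\|\hz\|^2/p-q_k(r)\big]=\EE\big(\|\hz\|^2/p-Q\big)_+\le\theta_p .
\end{align}
Bayes' rule gives $p\,\EE[F_k(r)-F_k(0)]=\frac r2\EE\|\bZ\|^2-I(\bZ;\bm\xi_r|\cD_{k,0})$. By (T1), $\EE F_k$ is therefore convex, and
\begin{align}\label{eq:immse}
0\le\frac\dd{\dd r}\EE F_k(r)=\frac{\EE\|\hz\|^2}{2p}\le\frac{\EE q_k(r)+\theta_p}2\le Q .
\end{align}
In particular $\psi$ is convex, nondecreasing and $Q/2$-Lipschitz. Thus $\psi(r)=\sup_{q\in[0,Q]}[rq/2-\psi^*(q)]$, with $\psi^*(q)\equiv\sup_{r\ge0}[rq/2-\psi(r)]$. Together with \eqref{eq:fenchel}, this shows that both variational expressions in \eqref{eq:core} equal $\sup_{c,q}[acq/2-\psi^*(q)-a\Psi^*(c)]$. It remains to prove the first equality.

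We call a family of random functions $U_k(r)$ \emph{negligible} if
\[
\max_k\int_0^\infty\EE|U_k(r)|\,e^{-r}\dd r\xrightarrow[p\to\infty]{}0 .
\]
This property is preserved by sums, by a fixed shift $r\mapsto r+\eps$, and by passing to $\frac1p\sum_{j<k}U_j$. Since $\EE[1/\cZ_{0,r}]=1$, we have $\EE|F_0(r)|\le\EE F_0(r)+2/p\le Qr+2$. So $F_0-\psi$ is negligible, by (s2) and dominated convergence.

\subsection{Free entropy increments}

The first lemma says that posterior samples have overlap close to the random number $q_k(r)$.

\begin{lemma}\label{lem:overlap}
The following quantity is negligible:
\[
\Delta_k(r)\equiv\EE\Big\langle\Big|\frac{\|\bz\|^2}p-Q\Big|+\Big|\frac{\bz^\dagger\bz'}p-q_k(r)\Big|+\Big|\frac{\bz^\dagger\tz}p-q_k(r)\Big|\Big\rangle .
\]
\end{lemma}

\begin{proof}
Fix $k$. Let $C_r$ be the posterior covariance matrix in $\bbR^{\beta p}$, and let $M(r)\equiv\EE\,\mathrm{Tr}\,C_r$. Given $\cD_{k,r}$, the best affine estimator of $\bZ$ from $\bm\xi_{r+\eps}-\bm\xi_r$ has error $\mathrm{Tr}[C_r(1+\eps C_r)^{-1}]$. The posterior mean does at least as well, so
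\[
M(r)-M(r+\eps)\ge\eps\,\EE\,\mathrm{Tr}\big[C_r^2(1+\eps C_r)^{-1}\big].
\]
The integral of the left side over $r\ge0$ is at most $\eps M(0)$. Dividing by $\eps$ and letting $\eps\downarrow0$,
\begin{align}\label{eq:cov}
\int_0^\infty\EE\|C_r\|_{\rm op}^2\,\dd r\le M(0)\le2pQ .
\end{align}
For fixed $\mathbf y$ we have $\langle|(\bz-\hz)^\dagger\mathbf y|^2\rangle\le\beta\|C_r\|_{\rm op}\|\mathbf y\|^2$, by treating the real and imaginary parts separately. Apply this to the three terms on the right of
\[
\bz^\dagger\bz'-\|\hz\|^2=(\bz-\hz)^\dagger\bz'+\hz^\dagger(\bz'-\hz),\qquad\bz^\dagger\tz-\hz^\dagger\tz=(\bz-\hz)^\dagger\tz .
\]
Since $pq_k(r)\le\hz^\dagger\tz\le\|\hz\|^2$, eq.~\eqref{eq:proj} and the Cauchy--Schwarz inequality give
\[
\Delta_k(r)\le3\theta_p+\frac3p\big(\beta\,\EE\|C_r\|_{\rm op}\,\EE\|\bZ\|^2\big)^{1/2}.
\]
By \eqref{eq:cov} and Jensen's inequality, $\int_0^\infty\Delta_k(r)e^{-r}\dd r\le3\theta_p+O(p^{-1/4})$, uniformly in $k$.
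\end{proof}

\begin{lemma}[One more measurement]\label{lem:row}
There is a negligible family $d_k(r)$ such that
\[
\EE\big[F_{k+1}(r)-F_k(r)\,\big|\,\cD_{k,r}\big]=\frac1p\big[\Psi(q_k(r))+d_k(r)\big].
\]
Moreover $F_k(r)-G_k(r)$ is negligible, where
\[
G_k(r)\equiv\psi(r)+\frac1p\sum_{j<k}\Psi(q_j(r)).
\]
\end{lemma}

\begin{proof}
Condition on $\cD_{k,r}$, and write $q=q_k(r)$, $\bw=\bw_{k+1}$ and $g_y=P_\out(y|\cdot)$. With an independent $U\sim\cN_\beta(0,1)$, set
\[
\pi_y\equiv\big\langle g_y(\bw\bz/\sqrt p)\big\rangle,\qquad\tilde\pi_y\equiv\EE_U\,g_y\big(\bw\tz/\sqrt p+\sqrt{Q-q}\,U\big).
\]
Given $\bw$, the output $Y_{k+1}$ has law $\pi$, and $\cZ_{k+1,r}/\cZ_{k,r}=\pi_{Y_{k+1}}$. Also $\bw\tz/\sqrt p\sim\cN_\beta(0,q)$. Hence
\[
d_k(r)=\EE_{\bw}\sum_y\big(\pi_y\ln\pi_y-\tilde\pi_y\ln\tilde\pi_y\big).
\]
Let $T_y(\Sigma)\equiv\EE[g_y(\zeta_1)g_y(\zeta_2)]$, where $(\zeta_1,\zeta_2)$ is a centered Gaussian vector in $\bbK^2$, circular if $\beta=2$, with covariance $\Sigma$. Expanding the square,
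\[
\EE_{\bw}(\pi_y-\tilde\pi_y)^2=\big\langle T_y(\Sigma)-2T_y(\Sigma')+T_y(\Sigma_q)\big\rangle .
\]
Here the two diagonal entries and the off-diagonal entry are
\[
\Sigma:\Big(\frac{\|\bz\|^2}p,\frac{\|\bz'\|^2}p;\frac{\bz^\dagger\bz'}p\Big),\qquad
\Sigma':\Big(\frac{\|\bz\|^2}p,Q;\frac{\bz^\dagger\tz}p\Big),\qquad
\Sigma_q:(Q,Q;q).
\]
The function $T_y$ is bounded, and by Lemma~\ref{lem:T} it is continuous at each point of the compact set $\{\Sigma_q:0\le q\le Q\}$. So for each $\eta>0$ there is a constant $C_\eta$ such that $|T_y(\Gamma)-T_y(\Sigma_q)|\le\eta+C_\eta\|\Gamma-\Sigma_q\|$ for all covariances $\Gamma$ and all $q$. By Lemma~\ref{lem:overlap}, $\EE_{\bw}(\pi_y-\tilde\pi_y)^2$ is negligible. Since $x\ln x$ is uniformly continuous on $[0,1]$, so is $d_k(r)$.

At fixed $r$, the Doob decomposition in $k$ now reads
\[
F_k-G_k=(F_0-\psi)+\frac1p\sum_{j<k}d_j+\text{martingale}.
\]
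The martingale increments have second moment at most $p^{-2}\EE\sum_y\pi_y\ln^2\pi_y\le|\cY|/p^2$. The martingale thus has $L^2$ norm at most $\sqrt{m|\cY|}/p$, and all three terms are negligible.
\end{proof}

\begin{lemma}[A stronger Gaussian observation]\label{lem:snr}
For each fixed $\eps>0$, the following family is negligible:
\[
e_k(r)\equiv\Big(\frac{q_k(r)}2-\frac{G_k(r+\eps)-G_k(r)}\eps\Big)_+ .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:row} we may replace $G$ by $F$. Given $\cD_{k,r}$, the increment $\bm\zeta=\bm\xi_{r+\eps}-\bm\xi_r$ has density $L=\cZ_{k,r+\eps}/\cZ_{k,r}$ with respect to the law of $\mathbf b_\eps$. Another density with respect to that law is $L'=\exp(\tz\cdot\bm\zeta-\eps\|\tz\|^2/2)$. Therefore $\EE(\ln L'-\ln L)_+\le\EE[L'/L]=1$. Moreover
\[
\frac1p\ln L'=\frac\eps2q_k(r)+\eps\Big(\frac{\tz\cdot\bZ}p-q_k(r)\Big)+\frac{\tz\cdot(\mathbf b_{r+\eps}-\mathbf b_r)}p .
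\]
Given $\cD_{k,r}$, the vector $\bZ$ is a posterior sample. It follows that
\[
\EE\Big(\frac\eps2q_k(r)-F_k(r+\eps)+F_k(r)\Big)_+\le\frac1p+\eps\Delta_k(r)+\sqrt{\frac{\eps Q}p}.\qedhere
\]
\end{proof}

\subsection{Upper and lower bounds}\label{sec:bounds}

The two bounds below complete the proof of Lemma~\ref{lem:core}.

\subsubsection{Lower bound}

Fix $c\ge0$ and $\eps>0$, and let $A_k(r)\equiv\eps^{-1}\int_r^{r+\eps}\EE F_k(t)\,\dd t$. We have $\Psi(q)\ge cq/2-\Psi^*(c)$. So Lemma~\ref{lem:row} and \eqref{eq:immse} give, uniformly in $k<m$ and $r\le cm/p$,
\[
A_{k+1}(r)\ge A_k(r)+\frac1p\big[cA_k'(r)-\Psi^*(c)-o(1)\big]\ge A_k(r+c/p)-\frac1p\big[\Psi^*(c)+o(1)\big].
\]
The second step uses that $A_k'$ is $Q/\eps$-Lipschitz. Iterating, and using \eqref{eq:immse} at both ends,
\[
\EE F_m(0)+Q\eps\ge A_m(0)\ge A_0(cm/p)-a\Psi^*(c)-o(1)\ge\psi(ac)-a\Psi^*(c)-o(1).
\]
As $\eps$ and $c$ are arbitrary, $\liminf\EE F_m(0)\ge\sup_c[\psi(ac)-a\Psi^*(c)]$.

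\subsubsection{Upper bound}

Fix $\eta,\eps>0$. By \eqref{eq:fenchel}, continuity and compactness, there is a measurable function $c:[0,Q]\to[0,c_\eta]$, with finitely many values and independent of $\eps$, such that
\[
\Psi(q)\le c(q)\,q/2-\Psi^*(c(q))+\eta\qquad\text{for all }q\in[0,Q].
\]
Take $p\ge c_\eta/\eps$. By the definitions of $G_k$ and $e_k$, with $c=c(q_k(r))$,
\begin{align}\label{eq:step}
G_{k+1}(r)\le\Big(1-\frac c{p\eps}\Big)G_k(r)+\frac c{p\eps}G_k(r+\eps)+\frac1p\big[-\Psi^*(c)+\eta+c_\eta e_k(r)\big].
\end{align}

Conditionally on all the observations, define a random walk $R_m,R_{m-1},\dots,R_0$ as follows. The starting point $R_m$ is uniform on $[0,\eps)$. Given $R_{k+1}$, put $c_k\equiv c(q_k(R_{k+1}))$, and let
\[
R_k=\begin{cases}R_{k+1}+\eps&\text{with probability }c_k/(p\eps),\\ R_{k+1}&\text{otherwise.}\end{cases}
\]
From now on $\EE$ also averages over the walk. Evaluate \eqref{eq:step} at $r=R_{k+1}$, take expectations and sum over $k$:
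\begin{align}\label{eq:sum}
\EE G_m(R_m)\le\EE\Big[\psi(R_0)-\frac1p\sum_{k<m}\Psi^*(c_k)\Big]+\frac mp\eta+\frac{c_\eta}p\sum_{k<m}\EE e_k(R_{k+1}).
\end{align}

\emph{The errors.} Given the observations and $R_m$, the number $J$ of jumps made up to any given step satisfies
\[
\EE e^{\eps J}\le\Big(1+\frac{c_\eta(e^\eps-1)}{p\eps}\Big)^m\le C,\qquad\text{so that}\quad\mathbb P(J=l)\le Ce^{-\eps l},
\]
with $C$ deterministic and independent of $p$. Hence, given the observations, each $R_k$ has a density bounded by $(Ce^\eps/\eps)\,e^{-r}$. The functions $e_k$ and $F_m-G_m$ depend only on the observations and are negligible. So the last term of \eqref{eq:sum} tends to $0$. Since $\EE F_m$ is nondecreasing and $R_m$ is independent of the observations, we also get
\[
\EE F_m(0)\le\EE F_m(R_m)=\EE G_m(R_m)+o(1).
\]

\emph{The main term.} Let $\bar c\equiv\frac1m\sum_kc_k\in[0,c_\eta]$. The difference $R_0-R_m-m\bar c/p$ is a sum of $m$ martingale increments, each of variance at most $\eps c_\eta/p$. The function $\psi$ is $Q/2$-Lipschitz and $\Psi^*$ is convex. So the first term on the right of \eqref{eq:sum} is at most
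\[
\EE\Big[\psi\Big(\frac mp\bar c\Big)-\frac mp\Psi^*(\bar c)\Big]+\frac Q2\Big(\eps+\sqrt{\eps c_\eta m/p}\Big).
\]
Altogether,
\[
\limsup_{p\to\infty}\EE F_m(0)\le\sup_{c\ge0}\big[\psi(ac)-a\Psi^*(c)\big]+a\eta+\frac Q2\big(\eps+\sqrt{a\eps c_\eta}\big).
\]
Let $\eps\downarrow0$ and then $\eta\downarrow0$. This proves Lemma~\ref{lem:core}.\qed

\subsection{Proof of Proposition~\ref{prop:MI}}\label{sec:general}

\paragraph{Finitely many outputs ---}
Suppose first that $\bB$ is deterministic. We apply Lemma~\ref{lem:core} with $\bZ=\bB\bX/\sqrt n$, $D=\tY$ and $a=\alpha/\delta$. In case (a), all the Gaussian variables are rotation invariant. We may thus assume in both cases that $Z_j=\sqrt{\lambda_j}X_j^\star$ for $j\le\min(n,p)$ and $Z_j=0$ otherwise, where the $\lambda_j$ are the eigenvalues of $\bB^\dagger\bB/n$ in decreasing order.

Then $\|\bZ\|^2$ and $pF_0(r)$ are sums of independent terms. In case (b) these terms are i.i.d.\ and integrable. In case (a) they are quadratic polynomials in standard Gaussian variables with bounded coefficients, so their variances are bounded. The law of large numbers gives (s1) and (s2), with
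\[
\psi(r)=\frac{rQ}2-\lim\frac1pI(\bZ;\bm\xi_r|\tY)=\frac{rQ}2-\frac\beta{2\delta}\big[i(\Lambda,r/\beta)-i_0(\Lambda)\big].
\]
Given $\bZ$, we have $S_1\sim\cN_\beta(0,\|\bZ\|^2/p)$. Therefore
\begin{align}\label{eq:TV}
\text{the law of $S_1$ converges in total variation to that of $S$,}
\end{align}
and $H(Y_1|S_1)\to-\Psi(Q)$. Now
\[
I(\bX;\bY,\tY|\bPhi)=\tfrac\beta2n\,i_0(\Lambda)-p\,\EE F_m(0)-mH(Y_1|S_1).
\]
Insert the last expression in \eqref{eq:core}, with $q=Q-u$ and $r=\beta t$, and use $\Psi(Q)-\Psi(Q-u)=\frac\beta2h(u)$. The limit is \eqref{eq:I}.

If $\bB$ is random, the above applies conditionally on almost every realization. The law of $(\bX,\bY,\tY)$ given $(\bW,\bB)$ depends only on $\bPhi$, and the conditional information is at most $\frac\beta2n\,i_0(\Lambda)+m\ln|\cY|$. So dominated convergence gives the same limit, and it also gives \eqref{eq:TV}.

\paragraph{General outputs ---}
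Fix $\eta>0$. By (T2), there is a map $y\mapsto[y]$ with finitely many values such that
\[
I(S;Y\,|\,[Y])=I(S;Y)-I(S;[Y])\le\eta .
\]
Given $(\bX,\tY,\bPhi,[\bY])$, the $Y_\mu$ are independent, and the law of $Y_\mu$ depends only on $(S_\mu,[Y_\mu])$. The chain rule and the usual bound for memoryless channels give
\begin{align*}
0\le I(\bX;\bY,\tY|\bPhi)-I(\bX;[\bY],\tY|\bPhi)&\le I(\bX,\tY,\bPhi;\bY\,|\,[\bY])\\
&\le\sum_\mu I(S_\mu;Y_\mu\,|\,[Y_\mu])=m\big(I(S_1;Y_1)-I(S_1;[Y_1])\big).
\end{align*}
By \eqref{eq:TV}, $I(S_1;[Y_1])\to I(S;[Y])$. So by \eqref{eq:C} the right side is at most $m(\eta+o(1))$. In the same way, for every $q$,
\[
0\le I(S;Y|\omega_q)-I(S;[Y]\,|\,\omega_q)\le I(S;Y\,|\,[Y])\le\eta .
\]
Quantization thus changes both $\frac2{\beta n}I(\bX;\bY,\tY|\bPhi)$ and $\cI(\Lambda)$ by at most $2\alpha\eta/\beta+o(1)$. Letting $\eta\downarrow0$ proves the proposition.\qed

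\medskip
The last display and Lemma~\ref{lem:Psi} also show that $h$ is continuous and nondecreasing whenever $I(S;Y)<\infty$.

\subsection{Proof of the free entropy and MMSE limits}\label{sec:mmse}

\paragraph{Free entropy ---}
We check that (H) implies \eqref{eq:C}. We have $H(Y_1)=\ln2+\EE|Y_1|-\mathrm{D_{KL}}(P_{Y_1}\|\tfrac12e^{-|y|}\dd y)$. By \eqref{eq:TV}, uniform integrability and (T2), it follows that $\limsup H(Y_1)\le H(Y)<\infty$. Adding $\EE\ln P_\out(Y_1|S_1)\to\Psi_\out(Q)$ gives \eqref{eq:C}. Propositions~\ref{prop:MI} and~\ref{prop:equiv} at $\Lambda=0$ now yield
\[
\frac1n\EE\ln\cZ_n=\frac mn\EE\ln P_\out(Y_1|S_1)-\frac1nI(\bX;\bY|\bPhi)\longrightarrow\alpha\Psi_\out(Q)-\frac\beta2\cI(0)=\sup f_0 .
\]
This is Theorem~\ref{thm:main}(i).

\paragraph{MMSE ---}
Let $\mathrm{MMSE}_n$ be the error in Theorem~\ref{thm:main}(ii). By (T1), it is the derivative of the concave function $\Lambda\mapsto\frac2{\beta n}I(\bX;\bY,\tY|\bPhi)$. So it converges to $\cI'(\Lambda)$ at every $\Lambda>0$ where $\cI$ is differentiable, which excludes only countably many values.

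Let $\cM$ and $\cM'$ be the sets of limit points of minimizing sequences of $\cP_0(v)+\Lambda v$ and of $\cP_\Lambda(v)$ respectively. The optimal values of $q_x$ form the set $\rho-\cM'$. By Proposition~\ref{prop:equiv}, $\cM\subset\cM'$, and the two sets agree on $[0,i_0'(\Lambda))$.

Since $\cI(\Lambda)=\inf_v[\cP_0(v)+\Lambda v]$, every element of $\cM$ is a supergradient of $\cI$ at $\Lambda$. Both one-sided derivatives belong to $\cM$, as one sees by taking $(\Lambda_j-\Lambda)^2$-minimizers at points $\Lambda_j\to\Lambda$. Hence $\cI$ is differentiable at $\Lambda$ exactly when $\cM$ is a single point $v^\star$. This is the case in particular when $\cM'$ is a single point.

At such a $\Lambda$ we have $\mathrm{MMSE}_n\to v^\star$. Estimating from $\tY$ alone shows that $v^\star\le i_0'(\Lambda)$. Therefore $v^\star=\min\cM'=\rho-q_x^\star$, which proves Theorem~\ref{thm:main}(ii).\qed

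\section{Proof of Proposition~\ref{prop:equiv}}\label{sec:equiv}

\subsection{Some facts on conjugate functions}

Let $\kappa(x)\equiv x-1-\ln x$. For a function $g$ on $\bbR_+$ and $v>0$, we write in this section $g^*(v)\equiv\sup_{t\ge0}[g(t)-tv]$. The conjugate of $\ln(1+ut)$ is $\kappa(\min(v/u,1))$. We use two facts, for $v\in(0,\rho]$.

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item \emph{If $g$ is continuous and $g(t)-\ln(1+\rho t)$ is nonincreasing, then $g^*(v)-\kappa(v/\rho)$ is nondecreasing.}

Indeed, the supremum defining $g^*(v)$ is attained at some $t\le1/v-1/\rho$. So the convex function $g^*$ has a subgradient $-t\ge1/\rho-1/v=\frac\dd{\dd v}\kappa(v/\rho)$ at $v$.

\item \emph{Let $i_\Lambda\equiv i_0(\Lambda+\cdot)$. Then $i_\Lambda^*(v)\le i_0^*(v)+\Lambda v$, with equality if $v\le i_0'(\Lambda)$. For any nondecreasing $K$,}
\[
\inf_v\big[i_\Lambda^*(v)+K(v)\big]=\inf_v\big[i_0^*(v)+\Lambda v+K(v)\big].
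\]

The first claim follows from $i_\Lambda^*(v)=\sup_{t\ge\Lambda}[i_0(t)-tv]+\Lambda v$ and the concavity of $i_0$. For the second, $i_\Lambda^*$ is constant for $v\ge i_0'(\Lambda)$, so the infimum on the left can be restricted to $v\le i_0'(\Lambda)$. If $i_0'(\Lambda)=0$, then $i_0\equiv0$ and one lets $v\downarrow0$.
\end{enumerate}

Fact (F1) applies to $i_0$, because the best linear estimator gives $i_0'(t)\le\rho/(1+\rho t)$. For each $u>0$, it also applies to the concave nondecreasing function
\[
g_u(\Lambda)\equiv\sup_{t\ge0}\big[i_G(\Lambda,t)-\delta tu\big].
\]
Finally, by lower semicontinuity of conjugates and continuity of $h$, the infimum in \eqref{eq:I} may be taken over $u\in(0,Q]$. We do so below.

\subsection{Reduction of the potential}

Put $v_x=\rho-q_x$ and $v_z=Q-q_z$, and substitute $w=1/(Q^{-1}+\hat q_z)$ in $I_\out$. Collecting terms gives $f_\Lambda=\alpha\Psi_\out(Q)+\frac\beta2[\rho\Lambda-\cP_\Lambda(v_x,v_z)]$, with
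\begin{align}\label{eq:P}
\cP_\Lambda(v_x,v_z)&=i_\Lambda^*(v_x)-\kappa(v_x/\rho)+\ell^*(v_x,v_z)+\alpha\sup_{w\in(0,Q]}\big[h(w)-\kappa(v_z/w)\big],\\
\ell^*(v_x,v_z)&\equiv\sup_{\gamma_x,\gamma_z\ge0}\big[\ell(\gamma_x,\gamma_z)-\gamma_xv_x-\alpha\gamma_zv_z\big],\qquad
\ell(\gamma_x,\gamma_z)\equiv\langle\ln(1+\rho\gamma_x+\rho\lambda\gamma_z)\rangle_\nu.\nonumber
\end{align}

\paragraph{The spectral term ---}
Apply Proposition~\ref{prop:MI} with the prior $\cN_\beta(0,\rho)$, a fixed realization of $\bB$, $\Lambda=\gamma_x$, and the channel $Y=\sqrt{\gamma_z}\,S+N$ with $N\sim\cN_\beta(0,1)$. Condition \eqref{eq:C} holds because $I(S_1;Y_1)\le\frac\beta2\ln(1+\gamma_z\EE|S_1|^2)$. The normalized mutual information is $\frac1n\EE\ln\det(1+\rho\gamma_x+\rho\gamma_z\bPhi^\dagger\bPhi/n)$. It converges to $\ell$ by (T4), since the expected spectral distribution has bounded mean. Therefore
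\[
\ell(\gamma_x,\gamma_z)=\inf_{u\in(0,Q]}\big[g_u(\gamma_x)+\alpha\ln(1+\gamma_zu)\big].
\]
The bracket is concave in $(\gamma_x,\gamma_z)$. It is convex in $\ln u$, as one sees by replacing $t$ with $t/u$ in the definition of $g_u$. It exceeds its value at $\gamma_x=\gamma_z=0$ by at most $\ln(1+\rho\gamma_x)+\alpha\ln(1+Q\gamma_z)$. So the supremum defining $\ell^*$ can be restricted to a compact box that does not depend on $u$, and (T3) gives
\begin{align}\label{eq:ell}
\ell^*(v_x,v_z)=\inf_{u\in(0,Q]}\big[g_u^*(v_x)+\alpha\,\kappa(\min(v_z/u,1))\big].
\end{align}

\paragraph{Eliminating $v_z$ ---}
We claim that for each $u\in(0,Q]$,
\begin{align}\label{eq:vz}
\inf_{v_z\in(0,Q]}\Big\{\kappa(\min(v_z/u,1))+\sup_{w\in(0,Q]}\big[h(w)-\kappa(v_z/w)\big]\Big\}=h(u).
\end{align}
The choice $w=\max(u,v_z)$ gives the inequality $\ge$, because $h$ is nondecreasing.

For the converse, the chain rule gives $h(w)-\ln w=\frac2\beta I(S;\omega_{Q-w}|Y)+\text{const}$. The variable $\omega_{Q-w}$ is a Gaussian observation of $S$ with signal-to-noise ratio $1/w-1/Q$. By (T1), $h(w)-\ln w$ is thus concave in $1/w$, and its derivative at $w=u$ is
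\[
v_z\equiv\EE\big|S-\EE[S|Y,\omega_{Q-u}]\big|^2\le u .
\]
This number is positive, since otherwise $h(u)$ would be infinite. For this $v_z$, the supremum in \eqref{eq:vz} is attained at $w=u$, and the expression in braces equals $h(u)$. This proves the claim.

Combining \eqref{eq:P}, \eqref{eq:ell} and \eqref{eq:vz},
\[
\cP_\Lambda(v)=i_\Lambda^*(v)+K(v),\qquad K(v)\equiv\inf_{u\in(0,Q]}\big[g_u^*(v)-\kappa(v/\rho)+\alpha h(u)\big].
\]
By (F1), $K$ is nondecreasing. So (F2) gives every assertion of the proposition except the identity $\inf_v[\cP_0(v)+\Lambda v]=\cI(\Lambda)$.

\paragraph{Eliminating $v_x$ ---}
In case (a), $i_0^*(v)=\kappa(v/\rho)$. The concave function $g_u$ has slopes in $[0,\rho]$, so $\inf_v[g_u^*(v)+\Lambda v]=g_u(\Lambda)$. Hence
\[
\inf_v\big[\cP_0(v)+\Lambda v\big]=\inf_u\big[g_u(\Lambda)+\alpha h(u)\big]=\cI(\Lambda).
\]
In case (b), $Q=\rho$ and $g_u^*(v)=\kappa(\min(u,v)/\rho)$. As $h$ is nondecreasing, we may restrict to $u\le v$. Using (F1) for $i_0$, and then (F2) with $K=\alpha h$,
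\begin{align*}
\inf_v\big[\cP_0(v)+\Lambda v\big]&=\inf_{u\le v}\big[i_0^*(v)-\kappa(v/\rho)+\Lambda v+\kappa(u/\rho)+\alpha h(u)\big]\\
&=\inf_u\big[i_0^*(u)+\Lambda u+\alpha h(u)\big]=\inf_u\big[i_\Lambda^*(u)+\alpha h(u)\big]=\cI(\Lambda).
\end{align*}
This ends the proof.\qed

\section{Technical lemmas and classical results}\label{sec:tech}

\subsection{Results used without proof}\label{sec:tools}

\begin{enumerate}[label=(T\arabic*),leftmargin=*]
\item \emph{I-MMSE formula} \cite{GSV05}. Let $\mathbf U$ be a square-integrable real random vector, $D$ any random variable, and $\mathbf N$ a standard Gaussian vector independent of both. Then $r\mapsto I(\mathbf U;\sqrt r\,\mathbf U+\mathbf N|D)$ is concave on $\bbR_+$, with derivative $\frac12\EE\|\mathbf U-\EE[\mathbf U|D,\sqrt r\,\mathbf U+\mathbf N]\|^2$. For $\cN_\beta(0,1)$ noise, the factor $\frac12$ becomes $\frac\beta2$.
\item \emph{Quantization} \cite{Gra11}. $I(S;Y)$ is the supremum of $I(S;[Y])$ over measurable maps $[\cdot]$ with finitely many values. Relative entropy is lower semicontinuous in total variation.
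\item \emph{Minimax theorem} \cite{Sio58}. Let $\Theta(\gamma,y)$ be a real function on a product of two convex sets, the first of which is compact. If $\Theta$ is concave and upper semicontinuous in $\gamma$, and convex and lower semicontinuous in $y$, then $\sup_\gamma\inf_y\Theta=\inf_y\sup_\gamma\Theta$.
\item \emph{Marchenko--Pastur theorem} \cite{SB95}. Under (a) or (b), the spectral distribution of $\bPhi^\dagger\bPhi/n$ converges almost surely to a measure $\nu$ determined by $(\alpha,\delta,\nu_B)$.
\end{enumerate}
The operator norm of $\bPhi^\dagger\bPhi/n$ stays bounded almost surely. Taking traces therefore gives $\langle\lambda\rangle_\nu=\frac\alpha\delta\int x\,\nu_B(\dd x)$, as used in the definition of $Q$.

\subsection{Two properties of the scalar channel}

\begin{lemma}\label{lem:T}
Let $g:\bbK\to[0,1]$ be measurable. Let $(\zeta_1,\zeta_2)$ be a centered Gaussian vector in $\bbK^2$, circular if $\beta=2$, with covariance $\Sigma$. Then $T(\Sigma)\equiv\EE[g(\zeta_1)g(\zeta_2)]$ is continuous at every $\Sigma$ whose diagonal entries equal $Q$.
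\end{lemma}

\begin{proof}
For continuous $g$ this follows from weak convergence. In general, approximate $g$ in $L^1(\cN_\beta(0,2Q))$ by continuous functions with values in $[0,1]$. When the diagonal of $\Sigma$ lies in $[Q/2,2Q]$, the densities of $\zeta_1$ and $\zeta_2$ are at most $2^\beta$ times that of $\cN_\beta(0,2Q)$. So the corresponding functions $T$ converge uniformly on that set.
\end{proof}

The convexity in the next lemma is known under regularity assumptions on the channel \cite[Proposition~18]{BKM+19}. We prove it by the exchangeability argument familiar from Han's entropy inequalities.

\begin{lemma}\label{lem:Psi}
If $Y$ takes finitely many values, then $\Psi(q)=-H(Y|\omega_q)$ is continuous, nondecreasing and convex on $[0,Q]$.
\end{lemma}

\begin{proof}
By the Markov property, $q\mapsto\mathbb P(Y=y|\omega_q)$ is a martingale. Its second moment is $T_y(\Sigma_q)$, in the notation of the proof of Lemma~\ref{lem:row}, and this is continuous in $q$ by Lemma~\ref{lem:T}. So the martingale is continuous in $L^2$, and $\Psi$ is continuous.

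Now cut $[0,Q]$ into $l$ equal intervals, and let $\zeta_1,\dots,\zeta_l$ be the increments of $\omega$. They are i.i.d., and $Y$ depends on them only through their sum. For $0\le j<l$,
\[
\Psi\Big(\frac{(j+1)Q}l\Big)-\Psi\Big(\frac{jQ}l\Big)=I(\zeta_{j+1};Y|\zeta_1,\dots,\zeta_j)=I(\zeta_l;Y,\zeta_1,\dots,\zeta_j).
\]
The right side is nonnegative and nondecreasing in $j$. Thus $\Psi$ is nondecreasing and convex on every such grid, and by continuity on all of $[0,Q]$.
\end{proof}

\end{document}
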